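# Linear optics and feed-forward cannot close the log log gap to the Holevo capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** At $E\ll1$ photons per mode, the Holevo capacity of the pure-loss optical channel is $\log(1/E)+1+o(1)$ nats per photon. Direct detection falls short by $\log\log(1/E)+O(1)$. Chung, Guha and Zheng conjectured that the same loss applies to every receiver built from passive linear optics, coherent ancillas, photon counters and feed-forward. We prove this conjecture with unlimited ancillas, the case left open by Rosati, Mari and Giovannetti. Such receivers asymptotically gain at most $1-\log2$ nats per photon over direct detection. The log log loss persists even if each detector performs an arbitrary quantum measurement on $E^{-\gamma}$ modes, for any $\gamma<1$. This exponent is sharp.

## 1. Problem and results

Logarithms are natural. Write $L=\log(1/E)$ and $g(t)=(1+t)\log(1+t)-t\log t$. Let $W$ be the Lambert function, so that $W(r)e^{W(r)}=r$ and $W(r)\sim\log r$ as $r\to\infty$.

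### The model

A message $X$ with finitely many values arrives as an $N$-mode coherent state $|\alpha(X)\rangle$, where $\mathbb E\|\alpha(X)\|^2\le NE$.

A **receiver of width $m$** works in finitely many rounds. In each round it makes the following choices, which may depend on all earlier outcomes.

1. It appends any finite number of modes in coherent states.
2. It applies displacements and a passive interferometer to all the modes it holds.
3. It measures at most $m$ modes with an arbitrary POVM and discards them.

Let $C_m(E)$ be the supremum of $I(X;\text{all outcomes})/N$ over all $N$, ensembles and receivers of width $m$. Let $C_{\rm pc}(E)$ be the same supremum when every measurement is photon counting. By Fano's inequality, these quantities bound the rates of reliable communication. We have
$$C_{\rm pc}(E)\le C_1(E)\le C_m(E)\le g(E),$$
where $g(E)$ is the Holevo capacity [1].

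Our bounds are uniform in the numbers of rounds and ancillas. They therefore also cover limits of these receivers, such as Dolinar's continuous feedback receiver.

### Previous results

Wang and Wornell [2] proved that direct detection has photon efficiency $L-\log L+O(1)$.

Chung, Guha and Zheng [3] obtained the same expression when an adaptive displacement, constant over each symbol, precedes the counter. They conjectured that it holds for general coherent processing:
$$C_{\rm pc}(E)/E=L-\log L+O(1).\tag{CGZ}$$

The strongest result I know towards (CGZ) is that of Rosati, Mari and Giovannetti [4]. They showed that adaptive interferometers with destructive single-mode measurements do no better than symbol-by-symbol measurement, provided that no ancilla interacts with several modes. This proves the conjecture for displaced on-off detectors without such ancillas.

They explicitly left the case of general ancillas open. They also left the optimal single-mode rate undetermined, noting that "there is no actual proof that joint decoders are really necessary."

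Ancillas let a receiver tap a mode weakly, remix what remains, and return to it later. Partial measurements of this kind do increase capacity for some other ensembles [5]. Treating $K$ ancillas as extra signal modes replaces $E$ by $NE/(N+K)$, and the resulting bound diverges as $K\to\infty$.

Other converses cover Gaussian receivers [6], or fixed constellations and measurements in the low-power limit [7]. Achievability bounds for joint measurements of limited length are given in [8].

### New results

**Theorem 1.** For all $E>0$ and $m\ge1$,
$$\frac{C_m(E)}E\le \log\frac1E-\log W\!\Big(\frac1{mE}\Big)+13 .$$

**Theorem 2.** As $E\to0$,
$$L-\log L+\log2-1-o(1)\le \frac{C_{\rm pc}(E)}E\le L-\log L+o(1).$$
Moreover, for every $E>0$,
$$C_{\rm pc}(E)/E\le L-\log W\big(1/(50E)\big)+1.44 .$$
In particular, $C_{\rm pc}(E)<g(E)$ whenever $E\le1/400$.

The lower bound in Theorem 2 is the familiar on-off keying rate. The upper bounds are new, and either theorem's upper bound proves (CGZ).

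More generally, $C_m(E)/E=L-\log L+O_\gamma(1)$ whenever $m\le E^{-\gamma}$ with $\gamma<1$. To come within $O(1)$ nats per photon of the Holevo capacity, a receiver needs width $\Omega(1/E)$. A standard coding argument shows that this is tight up to logarithmic factors.

**Proposition 3.** If $E$ is small enough and $m\ge L^6/E$, then $C_m(E)/E\ge L-4$.

### The idea

Wang and Wornell use the duality bound with a test distribution under which the first photon in a slot is expensive and further photons in that slot are cheap. A pulse of energy $x$ then yields about $\frac{1-e^{-x}}x\log\frac xE$ nats per photon. The maximum is $L-\log L+O(1)$.

We use this idea twice. Inside a detector, it gives a test measure for an arbitrary POVM. For the light not yet measured, there are no fixed slots, so we price energy by a matrix that depends on the posterior covariance. After each outcome we lower the price in the direction where that outcome predicts more light. This yields a potential function that pays for the information gained in every round.

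## 2. The potential

We use the following standard facts [9].

- The functions $\log t$ and $t^s$, $0\le s\le1$, are operator monotone.
- The logarithm satisfies the operator Jensen inequality.
- $\operatorname{Tr}f(\cdot)$ is monotone if $f$ is monotone, and concave if $f$ is concave.

Also, for $A\ge0$, $U>0$ and a scalar $k$,
$$A^{1/2}UA^{1/2}\le k\iff A\le kU^{-1},\tag{1}$$
since both statements say that $\|U^{1/2}A^{1/2}\|^2\le k$.

Fix $a>0$ and define
$$F(t)=W(a/t),\qquad f(t)=\int_0^tF(r)\,dr,\qquad \varphi(t)=tF(t)=ae^{-F(t)},$$
with $\varphi(0)=0$. Since $F$ is positive and decreasing, $f$ is increasing and concave, $\varphi$ is subadditive, and $0\le\varphi\le a$. The identity $F(t)+\log F(t)=\log(a/t)$ gives
$$F(r)\le F(t)+\log(t/r)\quad(r\le t),\qquad f(t)\le t\,(F(t)+1).\tag{2}$$

The function $F$ is operator decreasing. Indeed, $W$ is analytic on the upper half-plane and takes no real value there. Since $W(z)\sim z$ near $0$, it maps that half-plane into itself. Loewner's theorem shows that $W$ is operator monotone on $(0,\infty)$.

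### Definition

Condition on the outcomes so far, and let $p$ be the posterior law of $X$, restricted to its support. Given $X$, the receiver holds a coherent state. Measuring some modes does not disturb the others, because that state is a product.

Let $\mathcal H$ be the finite-dimensional space of complex functions of $X$, with inner product $\langle z,z'\rangle=\mathbb E_p\,\bar zz'$. Real functions of $X$ also act on $\mathcal H$ by multiplication.

Let $z_j\in\mathcal H$ be the amplitude of mode $j$ minus its mean. The operator $\sum_jz_jz_j^*$ has the same nonzero eigenvalues as the covariance matrix of the amplitudes. Set
$$\Phi=\operatorname{Tr}f\Big(\sum_jz_jz_j^*\Big),\qquad V=\sum_j\|z_j\|^2 .$$
Appending coherent ancillas, displacing, and applying an interferometer all leave $\Phi$ and $V$ unchanged.

### One round

Write $\zeta_j$ for the centered amplitudes of the measured modes and $\beta_j$ for those of the kept modes. Put
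$$S=\sum_j\beta_j\beta_j^*,\quad Z=\sum_j\zeta_j\zeta_j^*,\quad \sigma=\operatorname{Tr}Z,\quad G=\operatorname{Tr}f(S+Z)-\operatorname{Tr}f(S)\ge0 .$$

Let $Y$ be the outcome of the round, and let $\Phi',V'$ be the values afterwards. The law of total variance gives $\sigma\le V-\mathbb EV'$.

Suppose that, for some $b\ge0$, every round satisfies
$$I(X;Y)\le\Phi-\mathbb E\Phi'+b\sigma.\tag{3}$$
By the chain rule, the total information is then at most the initial value of $\Phi+bV$. By concavity, this value is at most $N(f(E)+bE)$. Using (2), we obtain
$$\frac{I(X;\text{all outcomes})}{NE}\le L-\log W(a/E)+\log a+1+b.\tag{4}$$
It remains to prove (3).

Rotate the kept modes and omit those with zero variance. We may then assume that the map $B:v\mapsto\sum_jv_j\beta_j$ is injective. Thus $S=BB^*$ and $\Lambda:=B^*B>0$.

Suppose $Y$ is discrete. Let $\bar p_y>0$ be the probability of outcome $y$, and let $T_y=\Pr(y\mid X)/\bar p_y$. Define
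$$\Lambda_y=B^*T_yB,\qquad \Delta_y=\operatorname{Tr}\big[f(\Lambda)+F(\Lambda)(\Lambda_y-\Lambda)-f(\Lambda_y)\big],\qquad \Delta=\sum_y\bar p_y\Delta_y .$$
The posterior covariance of the kept modes is at most $\Lambda_y$, and $\sum_y\bar p_y\Lambda_y=\Lambda$. Hence
$$\Phi-\mathbb E\Phi'\ge G+\Delta.\tag{5}$$

**Lemma 4 (lowering the price in one direction).** Let $\kappa_y=\|\varphi(S)^{1/2}T_y\varphi(S)^{1/2}\|$. For $0\le\theta<1$,
$$\Delta_y\ge\theta\kappa_y+a\log(1-\theta).$$
In particular, $\Delta_y\ge0$.

*Proof.* The case $S=0$ is trivial. Write $H_0=F(\Lambda)$. Since $\varphi(S)=BH_0B^*$, the number $\kappa_y$ is the top eigenvalue of $H_0^{1/2}\Lambda_yH_0^{1/2}$. Let $v$ be a corresponding unit eigenvector, and put
$$H=H_0^{1/2}(1-\theta vv^*)H_0^{1/2}.$$
Then $0<H\le H_0$, and
$$\det H=(1-\theta)\det H_0,\qquad \operatorname{Tr}H\Lambda_y=\operatorname{Tr}H_0\Lambda_y-\theta\kappa_y .$$

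For $\mu>0$, let $f^\star(\mu)=\max_{t\ge0}(f(t)-\mu t)$. The maximizer is $t=ae^{-\mu}/\mu$. Therefore $f^\star(\mu)+a\log\mu$ has derivative $a(1-e^{-\mu})/\mu>0$. Trace monotonicity gives
$$\operatorname{Tr}f^\star(H)\le\operatorname{Tr}f^\star(H_0)-a\log(1-\theta)=\operatorname{Tr}[f(\Lambda)-H_0\Lambda]-a\log(1-\theta).$$

In an eigenbasis of $H$, concavity gives
$$\operatorname{Tr}f(\Lambda_y)\le\sum_if\big((\Lambda_y)_{ii}\big)\le\operatorname{Tr}H\Lambda_y+\operatorname{Tr}f^\star(H).$$
Combining the last three displays proves the lemma. ∎

**Lemma 5 (removing modes).**

(a) If the $\zeta_j$ are orthogonal and $\gamma_j=\|\zeta_j\|^2>0$, then $G\ge\sum_j\langle\zeta_j,F(S+\gamma_j)\zeta_j\rangle$.

(b) If $Z=\zeta\zeta^*\le\delta S$, then $G\ge\lim_{\varepsilon\downarrow0}\langle\zeta,F(S+\varepsilon)\zeta\rangle-\delta\sigma$.

*Proof.* For $A>0$, concavity gives
$$\operatorname{Tr}f(A+zz^*)-\operatorname{Tr}f(A)\ge\langle z,F(A+zz^*)z\rangle .$$

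For (a), start from $S+\varepsilon$ and add the operators $\zeta_j\zeta_j^*$ in increasing order of $\gamma_j$. By orthogonality, $\sum_{i\le j}\zeta_i\zeta_i^*\le\gamma_j$. Use that $F$ is operator decreasing, sum over $j$, and let $\varepsilon\to0$.

For (b), use $S+Z+\varepsilon\le(1+\delta)(S+\varepsilon)$ in the same way, and apply (2). ∎

## 3. Scalar estimates

The first estimate is a closed-form version of the optimization in [2]. Let $s(x)=(1-e^{-x})/x$, with $s(0)=1$. For $r>0$ and $x\ge0$,
$$(1+rx)^{s(x)}\le2e^{W(r)}.\tag{6}$$
To see this, put $\omega=W(r)$. Then
$$1+rx\le e^\omega(1+\omega x)\le2e^{\omega(1+x/2)}.$$
Also $s(x)\le1/(1+x/2)$, which is equivalent to $\tanh(x/2)\le x/2$.

Next, define $h$ and $\psi$ on $[0,\infty)$ by
$$h(\rho)=2\rho^2\log\rho-\rho^2+1=(\rho-1)^2\psi(\rho).$$
Taylor's formula at $1$, followed by Jensen's inequality, gives
$$\psi(\rho)=2+4\int_0^1(1-t)\log\big(1+t(\rho-1)\big)\,dt\le2+2\log\frac{\rho+2}3.\tag{7}$$
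Since $(1+t/3)^2\le\frac{10}9(1+t^2)$, it follows that
$$\psi(\rho)\le2\quad(\rho\le1),\qquad \psi(\rho)\le\tfrac73+\log\big(1+(\rho-1)^2\big)\quad(\rho\ge1).\tag{8}$$

## 4. Proof of Theorem 1

Take $a=1/m$. We prove (3) with $b=\log m+12$. The theorem then follows from (4).

### Reductions

It suffices to treat a POVM $\{M_y\}$ with finitely many outcomes. Indeed, $I(X;Y)+\mathbb E\Phi'$ is the expectation of a continuous function of the posterior, which lies in a compact simplex. Partition the simplex into finitely many small cells, and merge outcomes whose posteriors lie in the same cell. This changes the expectation arbitrarily little. After further merging, we may assume that all $\bar p_y>0$.

Absorb a displacement and an interferometer into the POVM, and omit measured modes that are always in the vacuum. If none remain, (3) is trivial. Otherwise the measured state is $|\zeta\rangle$, with $\zeta\in\mathbb C^d$, $d\le m$, and
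$$\mathbb E\zeta=0,\qquad \mathbb E\,\zeta_i\bar\zeta_j=\Gamma_{ij},\qquad\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_d)>0.$$

Put $x=\sum_j|\zeta_j|^2$, so that $\mathbb Ex=\sigma$. Write $|\zeta\rangle=e^{-x/2}|0\rangle+|\zeta_\perp\rangle$, and define
$$p_y=\langle\zeta|M_y|\zeta\rangle,\quad o_y=\langle0|M_y|0\rangle,\quad n_y=\langle\zeta_\perp|M_y|\zeta_\perp\rangle,\quad \bar n_y=\mathbb En_y.$$
Here $x$, $p_y$ and $n_y$ are functions of $X$. The triangle inequality and completeness of the POVM give
$$\sqrt{p_y}\le\sqrt{o_y}+\sqrt{n_y},\qquad \sqrt{n_y}\le\sqrt{p_y}+\sqrt{o_y},\qquad\sum_yn_y=1-e^{-x}\le x.\tag{9}$$

Embed Fock space in $\bigoplus_n(\mathbb C^d)^{\otimes n}$, and extend each $M_y$ by zero. Let $M_y^{(n)}$ be its $n$th diagonal block. Define the positive semidefinite $d\times d$ matrices
$$Q_y=\sum_{n\ge1}2^{-n}m^{1-n}\operatorname{Tr}_{2,\dots,n}M_y^{(n)}.$$
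They satisfy $\sum_yQ_y\le1$.

### Step 1: duality

Use the test measure
$$R_y=o_y+\bar n_y+\operatorname{Tr}\Gamma Q_y,\qquad \sum_yR_y\le1+2\sigma .$$
As in [2], the last term charges the small factor $\Gamma$ only to the first photon.

Since $\sum_yR_yh(\sqrt{\bar p_y/R_y})\ge0$, we have the duality bound
$$I(X;Y)\le\mathbb E\sum_y\Big(p_y\log\frac{p_y}{R_y}-p_y+R_y\Big)=\mathbb E\sum_y\big(\sqrt{p_y}-\sqrt{R_y}\big)^2\psi\big(\sqrt{p_y/R_y}\big).$$

By Cauchy–Schwarz, $\sum_y\sqrt{p_yo_y}\ge|\langle0|\zeta\rangle|\ge1-x/2$. Hence
$$\sum_y\big(\sqrt{p_y}-\sqrt{R_y}\big)^2\le2\sigma+x.$$
When $p_y\ge R_y$, (9) gives $(\sqrt{p_y}-\sqrt{R_y})^2\le n_y$. Applying (8), we get
$$I(X;Y)\le7\sigma+\mathbb E\sum_yn_y\log(1+n_y/R_y).\tag{10}$$

### Step 2: charging the kept modes

By (9), $\bar p_y\le2R_y$ and $n_y/R_y\le2(\bar p_y/R_y)T_y+2$. Lemma 4 with $\theta=1/2$ gives $\kappa_y\le2\Delta_y+2a\log2$. Since $\varphi\le a\le1$ and $8\log2+2<8$,
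$$\varphi(S)^{1/2}\,\frac{n_y}{R_y}\,\varphi(S)^{1/2}\le k_y:=8+\frac{4\bar p_y\Delta_y}{R_y}.$$

Put $w_y=n_y/(k_yR_y)$. Then
$$\varphi(S)^{1/2}w_y\,\varphi(S)^{1/2}\le1.\tag{11}$$

We have $\log(1+n_y/R_y)\le\log(1+w_y)+\log k_y$. Also $\sum_y\bar n_y\log k_y\le\sigma\log8+\Delta$, because $\bar n_y\le R_y$. Thus (10) gives
$$I(X;Y)\le(7+\log8)\sigma+\Delta+\mathbb E\sum_yn_y\log(1+w_y).\tag{12}$$

### Step 3: reduction to the first photon

Define the matrix-valued functions of $X$
$$K=\sum_yw_yQ_y,\qquad U=(1+aK)^{s(x)}.$$
We claim that, for every value of $X$,
$$\sum_yn_y\log(1+w_y)\le x\log(4m)+\zeta^\dagger(\log U)\zeta.\tag{13}$$

This is trivial if $x=0$. Otherwise put $u=\zeta/\sqrt x$ and $\pi_n=e^{-x}x^n/n!$, so that
$$|\zeta_\perp\rangle=\sum_{n\ge1}\sqrt{\pi_n}\,u^{\otimes n}.$$

Fix a cutoff $n_0$. Define an isometry $J$ on $\bigoplus_{n=1}^{n_0}\mathbb C^d$ by
$$J(v_n)_n=\sum_nv_n\otimes u^{\otimes(n-1)},$$
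and let $A=\sum_yw_yJ^*M_yJ$. The operators $J^*M_yJ$ sum to at most $1$. Complete them to a POVM by adding an outcome with $w=0$. The operator Jensen inequality then gives
$$\sum_y\log(1+w_y)\,J^*M_yJ\le\log(1+A).\tag{14}$$

The diagonal blocks of $A$ satisfy
$$A_{nn}\le\sum_yw_y\operatorname{Tr}_{2,\dots,n}M_y^{(n)}\le2^nm^{n-1}K.$$
Since $A\ge0$ and $\sum_n2^{-n}\le1$, Cauchy–Schwarz gives $A\le\bigoplus_n2^nA_{nn}$. Therefore
$$1+A\le\bigoplus_n4^nm^{n-1}(1+K).$$

Take logarithms, insert the result in (14), and evaluate on the vector $(\sqrt{\pi_n}\,u)_{n\le n_0}$. The operator $\sum_y\log(1+w_y)M_y$ is bounded, so we may let $n_0\to\infty$. This gives
$$\begin{aligned}\sum_yn_y\log(1+w_y)&\le\sum_{n\ge1}\pi_n\big[n\log(4m)+u^\dagger\log\big(a(1+K)\big)u\big]\\&=x\log(4m)+x\,s(x)\,u^\dagger\log\big(a(1+K)\big)u .\end{aligned}$$
Since $a(1+K)\le1+aK$, the claim (13) follows.

### Step 4: two bounds on $U$

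Regard $U$ as a multiplication operator on $\mathcal H\otimes\mathbb C^d$.

First, $U\le1+a\sum_yw_y\otimes Q_y$. By (11), conjugating the right side by $\varphi(S)^{1/2}\otimes1$ gives an operator at most $2a$. By (1),
$$\varphi(S)\otimes1\le2aU^{-1}.\tag{15}$$

Second, for every value of $X$ we have $\operatorname{Tr}\Gamma K\le\sum_yw_yR_y\le x$, and hence $K\le x\Gamma^{-1}$. Operator monotonicity and (6) give
$$U\le(1+ax\Gamma^{-1})^{s(x)}\le2e^{F(\Gamma)}=2a\,\varphi(\Gamma)^{-1}.$$
Thus
$$1\otimes\varphi(\Gamma)\le2aU^{-1}.\tag{16}$$

The operators $S\otimes1$ and $1\otimes\Gamma$ commute, and $\varphi$ is subadditive. Adding (15) and (16) therefore yields
$$\varphi(S\otimes1+1\otimes\Gamma)\le4aU^{-1}.$$
Taking logarithms,
$$\log U\le\log4+F(S\otimes1+1\otimes\Gamma).$$

Evaluate this on $\sum_j\zeta_j\otimes e_j$, where $(e_j)$ is the standard basis of $\mathbb C^d$. Lemma 5(a) gives
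$$\mathbb E\,\zeta^\dagger(\log U)\zeta\le\sigma\log4+G.$$

Combining this with (12) and (13), we obtain
$$I(X;Y)\le G+\Delta+(\log m+7+\log128)\,\sigma .$$
Since $7+\log128<12$, (5) gives (3). ∎

## 5. Proof of Theorem 2

### Lower bound

Send a pulse of energy $x=2/L$ with probability $E/x$, and vacuum otherwise. A click has probability $Es(x)$ and identifies the input. Hence
$$I\ge Es(x)\log(x/E)=E\,(L-\log L+\log2-1+o(1)).$$

### An entropy estimate

Call a pair $(c_1,c_2)$ *admissible* if $c_1>1$ and
$$1+\max\{2,\psi(\rho)\}\le\log(c_1\rho^2+c_2)\qquad\text{for all }\rho\ge0.$$
Since $\psi(\rho)=2\log\rho-1+o(1)$ as $\rho\to\infty$, every $c_1>1$ belongs to an admissible pair. The pair $(3,36)$ is admissible by (7), because $e^3/9<9/4$ and $(\rho+2)^2\le\frac43\rho^2+16$.

The next lemma is a variant of Rothaus's centering inequality from the theory of logarithmic Sobolev inequalities.

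**Lemma 6.** Let $\xi\in\mathcal H$ be nonzero. Put $\zeta=\xi-\mathbb E\xi$ and $T=|\xi|^2/\mathbb E|\xi|^2$. For every admissible pair,
$$\mathbb E\,|\xi|^2\log T\le\mathbb E\,|\zeta|^2\log(c_1T+c_2).$$

*Proof.* Normalize so that $\mathbb E|\xi|^2=1$. Put $\rho=|\xi|$ and $\ell=|\mathbb E\xi|\le1$. We have
$$2\rho^2\log\rho-\rho^2+\ell^2\le(\rho-\ell)^2\max\{2,\psi(\rho)\},$$
as the following three cases show.

- For $\rho\ge1$, the left side is at most $h(\rho)\le(\rho-\ell)^2\psi(\rho)$.
- For $\ell\le\rho\le1$, it is nonpositive.
- For $\rho<\ell$, it is at most $\ell^2h(\rho/\ell)\le2(\rho-\ell)^2$.

Take expectations, using $|\rho-\ell|\le|\zeta|$ and $1-\ell^2=\mathbb E|\zeta|^2$. ∎

### Weak rounds

Fix $a,\delta>0$ and an admissible pair. Call a photon-counting round *weak* if the counted amplitude $\xi$ satisfies $\max|\xi|^2\le\delta$, and its centered version $\zeta$ satisfies $\zeta\zeta^*\le\delta S$. We prove (3) for weak rounds. We may assume that $\sigma>0$.

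Let $\lambda=\mathbb E|\xi|^2\ge\sigma$, $T=|\xi|^2/\lambda$ and $U=c_1T+c_2$. Duality with a Poisson test law of mean $\lambda$, followed by Lemma 6, gives
$$I(X;Y)\le\mathbb E|\xi|^2\log T\le\langle\zeta,(\log U)\zeta\rangle.$$

The outcome $Y=1$ has $e^{-\delta}\lambda\le\bar p_1\le\lambda$ and $T\le e^\delta T_1$. Put
$$\theta=\frac1{1+a},\qquad c_0=-a\log(1-\theta)+\frac{ac_2}{c_1}.$$
By Lemma 4,
$$\varphi(S)^{1/2}U\varphi(S)^{1/2}\le e^\delta(c_1\kappa_1+c_2a)\le k:=\frac{e^\delta c_1}\theta(\Delta_1+c_0).$$

By (1) and subadditivity, $\varphi(S+\varepsilon)\le(k+\varphi(\varepsilon)\|U\|)\,U^{-1}$. Take logarithms, evaluate on $\zeta$, and let $\varepsilon\to0$. Lemma 5(b) gives
$$I(X;Y)\le G+\sigma\big(\delta+\log(k/a)\big).$$

Finally,
$$\log(\Delta_1+c_0)\le\delta-1+e^{-\delta}\Delta_1+c_0,\qquad \sigma e^{-\delta}\Delta_1\le\bar p_1\Delta_1\le\Delta.$$
Thus, by (5), inequality (3) holds with
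$$b=\log\frac{c_1}{a\theta}+c_0-1+3\delta .$$
This is nonnegative, because $(1+a)\log(1+1/a)\ge1$.

### Reduction to weak rounds

Suppose a round counts a mode of amplitude $\xi_0$. Choose $\eta\in(0,1)$ with $\eta\max|\xi_0|^2\le\delta$ and $\eta\le\delta(1-\eta)$.

Using a vacuum ancilla, tap off a fraction $\eta$ of the mode's energy and count it. Do this $n$ times, and then count the remainder. Given $X$, the sum of the counts has the law of the original count. The receiver can continue as before using that sum, and its full record is at least as informative.

Each tap is weak, because the untapped part of the mode contributes $\frac{1-\eta}\eta\zeta\zeta^*$ to $S$.

The final count has entropy at most $g((1-\eta)^n\max|\xi_0|^2)$. For large $n$ this is below any given $\varepsilon>0$. Since $G+\Delta\ge0$, that count satisfies (3) up to an additive $\varepsilon$.

Sum first within each original round and then over the finitely many original rounds. Letting $\varepsilon\to0$ and $\delta\to0$ in (4) gives
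$$\frac{C_{\rm pc}(E)}E\le L-\log W(a/E)+\log c_1+g(a)+\frac{ac_2}{c_1}.\tag{17}$$

For fixed $a$, we have $\log W(a/E)=\log L+o(1)$. Let $E\to0$, then $a\to0$, and then $c_1\to1$. This proves the asymptotic upper bound.

For the explicit bound, take $(c_1,c_2)=(3,36)$ and $a=1/50$. The last three terms of (17) then sum to less than $1.44$.

If $E\le1/400$, then $W(a/E)\ge W(8)>1.6$. Hence $C_{\rm pc}(E)/E<L+1\le g(E)/E$. ∎

## 6. Proof of Proposition 3

Let
$$N=\lceil L^6/E\rceil\le m,\qquad \nu=E(1-1/L),\qquad k=N\nu(1-1/L).$$
Draw $M=\lceil E^{1-k}\rceil$ codewords $\alpha_i\in\mathbb C^N$ with independent circular Gaussian entries of variance $\nu$.

The mean state $\tau$ is thermal. Its total photon number has mean $N\nu$ and variance $N\nu(1+\nu)$. Let $\Pi$ project onto photon numbers at least $k$. Then $\tau\Pi\le\nu^k$, and Chebyshev's inequality gives $\operatorname{Tr}\tau(1-\Pi)=O(L^{-4})$.

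The Hayashi–Nagaoka inequality [10] states that, for $0\le A\le1$ and $B\ge0$,
$$1-(A+B)^{-1/2}A(A+B)^{-1/2}\le2(1-A)+4B.$$
Apply it to the square-root measurement built from the operators $\Pi|\alpha_i\rangle\langle\alpha_i|\Pi$. The expected error probability is at most
$$4\operatorname{Tr}\tau(1-\Pi)+4M\nu^k=O(L^{-4}).$$

By Markov's inequality, the codebook meets the energy constraint with probability at least $1/L$. Its error exceeds $1/L$ with probability $O(L^{-3})$. So for small $E$, some codebook meets the constraint and has error at most $1/L$. Fano's inequality gives
$$I\ge(1-1/L)(k-1)L-\log2\ge NE(L-4).\qquad∎$$

## 7. What remains open

The constant term of $C_{\rm pc}(E)/E$ is confined to $[\log2-1,\,0]$ but is not determined. The constant 13 in Theorem 1 is not optimized. The results concern the photon-starved regime, and they do not establish a gap to the Holevo capacity at large $E$.
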